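\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dep}{depth}

\title{Private Prediction Markets Without Fees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Hanson's prediction market, each participant replaces the public forecast with her own and is paid the improvement in score. The subsidy is bounded, but every report is exposed. Existing differentially private markets control their subsidy with a transaction fee, which drives away participants who nearly agree with the price.
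We show that every scoring rule market can be made private with no fee, no limit on trades, and no change to the payment rule. If scores are bounded and the contracts span $d$ dimensions, then $T$ adaptive participants cost the designer only $\mathrm{poly}(d,\log T)/\epsilon$. No convexity or smoothness is needed.
For the logarithmic and quadratic markets we give an efficient mechanism with budget $\tilde O(\sqrt d/\epsilon)$ under approximate privacy and $\tilde O(d/\epsilon)$ under pure privacy, both optimal up to logarithmic factors. We also show that no nontrivial private market without a fee can avoid logarithmic growth in $T$.
As a consequence, we obtain regret $\tilde O(\sqrt d/\epsilon)$ for private online optimization of smooth, realizable convex losses.
\end{abstract}

\section{Introduction}

A prediction market pays people for improving a public forecast. In the market scoring rule of Hanson~\cite{hanson}, participant $t$ sees the current forecast $p^t$ and submits a report $r^t$. Once the outcome $z$ is known, she receives $S(r^t,z)-S(p^t,z)$, where $S$ is a scoring rule. Her report becomes the next forecast, so the payments telescope and the designer pays for only one improvement. The design works equally well when reports are hypotheses and $z$ is a test point, which makes it a tool for crowdsourcing machine learning~\cite{af11,fw-axiomatic}.

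The step that bounds the loss, $p^{t+1}=r^t$, also publishes every report. Waggoner, Frongillo and Abernethy~\cite{wfa15} obtained \emph{differential privacy} by limiting trade sizes and adding noise to the market state. Traders can bet against this noise, and Cummings, Pennock and Wortman Vaughan~\cite{cpv16} showed that such markets have unbounded loss. Frongillo and Waggoner~\cite{fw18} recovered a bounded expected loss by charging a transaction fee that pays for the arbitrage.

A fee, however, gives up part of the purpose of a market. Anyone whose information is worth less than the fee stays away. This is most damaging when buying data, where each person's contribution is small. The approach is also tied to convex cost functions, and~\cite{fw18} leaves open the case where participants update the parameters of a model directly. The basic question therefore remains: can one run Hanson's market itself, with its original payments, and keep the reports private?

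We show that one can, for every scoring rule, with a budget polynomial in the dimension of the market and polylogarithmic in the number $T$ of participants. Only the rule for choosing the next public state changes. The idea is that the loss depends on the collection of states published and not on their order. So it suffices to publish, slightly late, a private stream of states whose scores add up to those of the reports. We carry this out in two steps.

We first treat the two standard markets, logarithmic and quadratic. In each coordinate we generate a stream with nearly the same empirical distribution as the reports. This multiplies the classical worst-case loss by $\tilde O(\sqrt d/\epsilon)$, and the resulting budget is optimal up to logarithmic factors.

Our main result removes all assumptions on the shape of the scoring rule. The task becomes one of releasing running sums of vectors from an arbitrary convex cone, so that every released \emph{increment} also lies in the cone. Ordinary noise fails here, because the reports may all lie on the boundary. We withhold a few unusual reports at each time scale and use them as a reserve, inside which the noise for all other reports fits.

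We complement these results by showing that every nontrivial private market without a fee needs a budget of $\Omega(\log(\epsilon T)/\epsilon)$. So a fee is necessary for a budget independent of $T$, but the growth that it removes is only polylogarithmic. Finally, we give consequences for buying data and for private online learning.

\section{Setting}

A \emph{scoring rule market} has a set of reports $\R$, a set of outcomes $\Z$, and a score $S:\R\times\Z\to\reals$. At each time $t=1,\dots,T$, the mechanism publishes a state $p^t\in\R$, and participant $t$ confidentially submits any $r^t\in\R$. On outcome $z$ she is paid $S(r^t,z)-S(p^t,z)$. The designer's loss if the market closes at time $t$ is
\[
 L_t(z)=\sum_{s\le t}\bigl[S(r^s,z)-S(p^s,z)\bigr].
\]
The classical market starts at some $p^1=p^0$, sets $p^{t+1}=r^t$, and loses at most $\sup_r S(r,z)-S(p^0,z)$.

\textbf{The standard markets.}~
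In the \emph{quadratic market}, $\R=\Z$ is a closed convex subset of $[-1,1]^d$ and $S(r,z)=-\|r-z\|_2^2$. We put $D(u,r)=\|u-r\|_2^2$.
In the \emph{logarithmic market}, $\Z=\{1,\dots,d\}$, reports are positive probability vectors, and $S(r,z)=\ln r_z$. We put $D(u,r)=\sum_i\bigl(u_i\ln(u_i/r_i)-u_i+r_i\bigr)$ and identify $z$ with its indicator vector.
In both cases $S(r,z)=-D(z,r)$.

\textbf{Dimension.}~
We call the function $S(r,\cdot)$ the \emph{contract} of $r$. A market has \emph{dimension at most $d$} if every contract is within $1/T$, in supremum norm, of one fixed $d$-dimensional affine space of functions on $\Z$. This always holds with $d=|\Z|$, whatever the report space. Section~\ref{sec:apps} gives examples with infinitely many outcomes.

\textbf{Conventions.}~
We take $\epsilon\in(0,1]$ and a failure probability $\gamma\in(0,1)$, and write $\Lambda=\ln(4dT/(\epsilon\gamma))$. The notation $\tilde O$ hides powers of $\Lambda$ and, if $\delta>0$, of $\ln(e/\delta)$. In upper bounds we pad $T\ge2$ to a power of two. A \emph{block} is a dyadic interval of $\{1,\dots,T\}$. The blocks form a binary tree with $\ell=1+\log_2T$ levels.

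\subsection{Prior work}

The markets of~\cite{wfa15,fw18} release noisy sums of trades over blocks, using the continual observation technique~\cite{dnpr10,css11}. With $d$ securities, unit trades and fee $\alpha$, the market of~\cite{fw18} has expected loss of order $d/(\alpha\epsilon)$, up to logarithms, for any number of participants. Its prices stay within $\alpha$ of the noise-free prices. Without the fee, the available loss bound is linear in $T$. Noise added for privacy has also been studied in constant function market makers~\cite{cae22} and in market microstructure~\cite{nakamura}.

Our problem contains continual counting. If $\R=\Z=\{0,1\}$ and $S(r,z)=\mathbf 1\{r=z\}$, then $\max_zL_t(z)=|\sum_{s\le t}(r^s-p^s)|$. A market is then a counter whose increments are bits, as constructed in~\cite{css11}, and the recent tight lower bounds for counting~\cite{bdl26,hl26} apply to it. Our main result replaces $\{0,1\}$ with an arbitrary bounded set of vectors. It is also related to online private synthetic data~\cite{hvz24}, with the difference that a market can only append to its output. A state that has been traded against cannot be revised.

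\subsection{Model and desiderata}

A \emph{profile} consists of one strategy per participant, where the $t$th strategy maps $p^1,\dots,p^t$ to $r^t$. Two profiles are \emph{neighbors} if they differ in one strategy. We use the adaptive form of privacy, as in~\cite{afkt-experts,jrss23}.

\begin{definition}[Privacy]
A mechanism is \emph{$(\epsilon,\delta)$-private} if, for all neighboring profiles and all events $A$ concerning $(p^1,\dots,p^T)$, the two probabilities satisfy $\Pr[A]\le e^\epsilon\Pr'[A]+\delta$. It is \emph{$\epsilon$-private} if $\delta=0$.
\end{definition}

\begin{definition}[Budget]
A mechanism has \emph{budget $(B,\gamma)$} if, for every profile, with probability at least $1-\gamma$ we have $L_t(z)\le B$ for all $t\le T$ and all $z$.
\end{definition}

By conditioning on their randomness, a budget also holds against randomized and colluding participants. A payment depends only on the payee's report, the public state and the outcome, so the payments to others reveal nothing further about a participant.

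\textbf{Incentives and accuracy.}~
These need no separate analysis. A participant who trades once faces exactly the classical decision problem. If $S$ is strictly proper, she uniquely maximizes her expected payment by reporting her belief, and she expects a profit whenever it differs from $p^t$. A budget is also an accuracy guarantee: on every outcome, the average score of the first $t$ states is at least that of the first $t$ reports, minus $B/t$. We do not ask for the pointwise precision of~\cite{fw18}. With unlimited trades the noise-free state is a single person's report, which no private mechanism can track.

\textbf{Transcripts.}~
Our mechanisms make a sequence of random releases, the \emph{transcript}, and compute the states from it. We prove that the whole transcript is private. A prefix of the transcript determines the states so far, and hence the reports. Under neighboring profiles, these reports agree except at one fixed time. It therefore suffices to compare the conditional laws of each release given the same prefix, and to compose the bounds.

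\section{Near-Optimal Budget for the Standard Markets}\label{sec:standard}

In both standard markets, $D$ is a sum over coordinates. We can therefore reproduce the reports one coordinate at a time, without keeping together the coordinates of any one report.

\subsection{Mechanism and result}

For each coordinate $i$, fix a grid of $2^h$ points containing $p^0_i$. The grid lies in $[-1,1]$ for the quadratic market and in $(0,1]$ for the logarithmic market. With $h=O(\Lambda)$, we can ensure that rounding \emph{up} to the grid moves any value by at most $1/(4dT)$. Place the grid points, in order, at the leaves of a complete binary tree. A \emph{cell} is the set of leaves below a node. Let $a^t_i$ be the rounded value of $r^t_i$.

\textbf{Noisy counts.}~
When a block $I$ ends, we release $\#\{s\in I:a^s_i\in J\}$ plus independent noise, for every coordinate $i$ and non-root cell $J$. The noise is Laplace with scale $2dh\ell/\epsilon$ if $\delta=0$. Otherwise it is Gaussian with standard deviation $\sigma=3\sqrt{dh\ell\ln(e/\delta)}/\epsilon$.

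Adding at most $\ell$ releases estimates any prefix count $\#\{s<t:a_i^s\in J\}$. There are at most $2^{h+1}dT$ such counts. By the Chernoff and union bounds, with probability $1-\gamma$ all errors are at most
\[
 \tau=O\bigl(d\Lambda^3/\epsilon\bigr)\quad\text{if }\delta=0,
 \qquad
 \tau=O\bigl(\sqrt{d\ln(e/\delta)}\,\Lambda^2/\epsilon\bigr)\quad\text{if }\delta>0.
\]

\textbf{Choosing the state.}~
Let $m=\lceil h(2\tau+1)\rceil$. Each coordinate has an upper and a lower buffer, each initially holding $m$ copies of $p^0_i$. At time $t$:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item In each coordinate, define the \emph{backlog} of a set $J$ as $\#\{s<t:a^s_i\in J\}-\#\{s<t:b^s_i\in J\}$. Walk down from the root, always entering the child with the larger estimated backlog. Let $b^t_i$ be the leaf reached.
\item If $b^t_i\ge p^0_i$, insert it in the upper buffer and remove that buffer's smallest element. Otherwise insert it in the lower buffer and remove that buffer's largest element. Call the removed element $y^t_i$.
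\item In the quadratic market, publish the Euclidean projection $p^t$ of $y^t$ onto $\R$. In the logarithmic market, publish $p^t=y^t/\|y^t\|_1$.
\end{enumerate}
If noise is drawn only when first needed, a round takes $\tilde O(d)$ operations and one projection.

\begin{theorem}\label{thm:standard}
This mechanism is $(\epsilon,\delta)$-private. For every profile, with probability at least $1-\gamma$, for all $t\le T$ and all $u$ in the closure of $\R$,
\begin{equation}\label{eq:telescope}
 \sum_{s\le t}\bigl[D(u,p^s)-D(u,r^s)\bigr]\le 2m\,D(u,p^0)+1 .
\end{equation}
Here $m=O(d\Lambda^4/\epsilon)$ if $\delta=0$, and $m=O(\sqrt{d\ln(e/\delta)}\,\Lambda^3/\epsilon)$ if $\delta>0$.
\end{theorem}

Taking $u=z$, the budget is $2m$ times the classical one, plus one. It is $2m\ln d+1$ for the logarithmic market with uniform $p^0$, and $2m+1$ for the quadratic market on the unit ball with $p^0=0$.

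\subsection{Proof: privacy, tracking, budget}

Changing one report changes at most $2dh$ counts, each by one, in each of $\ell$ blocks. With Laplace noise, the density of the transcript changes by a factor of at most $e^\epsilon$.

For Gaussian noise we use three facts from~\cite{bs16}. First, a shift of length $\Delta$ has R\'enyi divergence $q\Delta^2/(2\sigma^2)$ at every order $q>1$. Second, such bounds add under adaptive composition. Third, a total of $q\rho$ at every order implies $(\rho+2\sqrt{\rho\ln(1/\delta)},\delta)$-privacy. Here $\rho=dh\ell/\sigma^2=\epsilon^2/(9\ln(e/\delta))$, which suffices.

Now suppose all errors are at most $\tau$. Fix a coordinate, drop its index, and write $o=p^0_i$. A \emph{ray} is a proper initial or final segment of the grid.

\begin{claim}\label{claim:ray}
At all times, every ray has backlog between $-m$ and $m$.
\end{claim}
\begin{proof}
The root has backlog $0$. The chosen child has backlog at least that of its sibling minus $2\tau$, and hence at least half that of its parent minus $\tau$. By induction, every cell on the walk has backlog at least $-2\tau$. In each round only these cells can lose backlog, and they lose at most one. So no cell ever falls below $-2\tau-1$.

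A ray is a disjoint union of at most $h$ cells, so its backlog is at least $-m$. Its complement is also a ray, and the two backlogs sum to zero.
\end{proof}

\begin{claim}\label{claim:valley}
If a function $f$ on the grid is nonincreasing and then nondecreasing, then for all $t$,
\[
 \sum_{s\le t}\bigl[f(y^s)-f(a^s)\bigr]\le 2m\bigl(f(o)-\min f\bigr).
\]
\end{claim}
\begin{proof}
Call a ray \emph{outer} if it does not contain $o$. The upper buffer always holds the $m$ largest values ever placed in it, and the lower buffer the $m$ smallest. So for every outer ray $J$,
\[
 \#\{s\le t:y^s\in J\}=\max\bigl(0,\ \#\{s\le t:b^s\in J\}-m\bigr).
\]
By Claim~\ref{claim:ray}, the difference $k_J=\#\{s\le t:a^s\in J\}-\#\{s\le t:y^s\in J\}$ lies in $[0,2m]$.

Let $\partial_Jf$ be the change in $f$ on the grid step that enters $J$ from the side of $o$. Then $f(a)=f(o)+\sum_{J\ni a}\partial_Jf$, summing over outer rays. The left side of the claim thus equals $-\sum_Jk_J\,\partial_Jf$. By the shape of $f$, the negative values of $\partial_Jf$ sum to $\min f-f(o)$.
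\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
Write $D(u,x)=\sum_if_i(x_i)$. Each $f_i$ is nonnegative, decreases up to $u_i$, and increases afterwards. Summing Claim~\ref{claim:valley} over coordinates gives
\[
 \sum_{s\le t}\bigl[D(u,y^s)-D(u,a^s)\bigr]\le2m\,D(u,p^0).
\]
In both markets $f_i'\le4$, so rounding up gives $D(u,a^s)\le D(u,r^s)+1/T$. Finally, $D(u,p^s)\le D(u,y^s)$. In the quadratic market this is a property of projections. In the logarithmic market, $D(u,y)-D(u,y/\|y\|_1)=\|y\|_1-1-\ln\|y\|_1\ge0$.
\end{proof}

For a binary event, every proper score is monotone in the reported probability. So for reports on the grid, Claim~\ref{claim:valley} shows that one sequence of states works for all proper scoring rules at once.

\textbf{Limitations of this result.}~
The proof needs a score that splits over coordinates and a convex set of reports. A market for hypotheses may have neither. Combining the coordinates of several good hypotheses can produce a bad one.

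\section{Every Market via Adaptive Reserves}\label{sec:general}

We now remove both assumptions.

\begin{theorem}\label{thm:main}
Every scoring rule market with scores in $[0,1]$ and dimension at most $d$ has an $\epsilon$-private mechanism with the following guarantee. For every profile, with probability at least $1-\gamma$,
\[
 |L_t(z)|\le B=O\bigl(d^3\Lambda^5/\epsilon\bigr)\qquad\text{for all }t\le T\text{ and all }z\in\Z .
\]
\end{theorem}

The bound is two-sided. So over any window of $w$ rounds, the states and the reports have the same average score up to $2B/w$, on every outcome.

With approximate privacy, the budget can be made certain: switch to $p^{t+1}=r^t$ as soon as $\sup_zL_t(z)>B$. The loss then never exceeds $B+2$. The switch happens with probability at most $\gamma$, so the modified mechanism is $(\epsilon,(1+e^\epsilon)\gamma)$-private.

\textbf{Monotone release.}~
For a convex body $K\subset\reals^d$, let $n=d+1$ and consider the cone
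\[
 \cone=\{(\lambda,\lambda x):\lambda\ge0,\ x\in K\}\subset\reals^n .
\]
Write $v\preceq w$, and say that $w$ \emph{dominates} $v$, if $w-v\in\cone$. The \emph{mass} $|v|$ is the first coordinate of $v$. Let $g=(1,\bar x)$, where $\bar x$ is the centroid of $K$. When $K$ is the convex hull of the contracts, a vector in $\cone$ is a portfolio of contracts. Theorem~\ref{thm:main} follows from the next lemma by publishing states out of the portfolio released so far.

\begin{lemma}[Monotone release]\label{lem:release}
Suppose the inputs $v^1,\dots,v^T$ are chosen adaptively, with $|v^t|=1$ and $v^t\succeq g/T$. There is an $\epsilon$-private mechanism that releases a vector $W^t$ after each input such that, with probability at least $1-\gamma$, for all $t$,
\[
 W^{t-1}\preceq W^t\preceq\sum_{s\le t}v^s
 \qquad\text{and}\qquad
 |W^t|\ge t-\Delta .
\]
Here $W^0=0$ and $\Delta=O(d^3\Lambda^5/\epsilon)$.
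\end{lemma}

\textbf{Proof idea.}~
Each block $I$ keeps a public \emph{reserve} $c_I\in\cone$, initially zero. An input $v$ visits the blocks that contain its arrival time, from largest to smallest. It \emph{passes} $I$ if $Mv\preceq c_I$, for a large parameter $M$. Otherwise $I$ \emph{captures} it and it goes no further. Let $P_I$ be the inputs that reach $I$, and $A_I$ those that pass. Write $\Sigma(\cdot)$ for the sum of a collection of inputs.

Whenever $I$ has captured enough new inputs, it privately finds a vector dominated by their sum and adds this vector to $c_I$. A cutting-plane argument shows that this happens only $O(d\Lambda)$ times, so each block captures few inputs. The inputs that pass are small compared with $c_I$. They can therefore be hidden by noise lying between $0$ and $c_I$, and this noise is covered by the captured inputs. The block thus releases a private $W_I$ with
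\begin{equation}\label{eq:sandwich}
 \Sigma(A_I)\preceq W_I\preceq\Sigma(P_I).
\end{equation}

The inputs that pass $I$ are exactly those that reach its children $I',I''$. Hence $W_{I'}+W_{I''}\preceq W_I$. Replacing two blocks by their parent can only increase the released total, which is the monotonicity we need. Appendix~\ref{app:main} gives the full proof.

The capture rule is inspired by online coresets~\cite{wy22}. The reserve is updated with the exponential mechanism~\cite{mt07}, using a depth score in the spirit of private center points~\cite{bmns19} and inverse sensitivity~\cite{ad20}. Block sums use the norm-based noise of~\cite{ht10}.

\section{Unavoidable Budget}\label{sec:lower}

For a finitely supported belief $\mu$ on $\Z$, write $S(r,\mu)$ for the expected score. Call a market \emph{$\kappa$-nontrivial}, for $\kappa>0$, if there are beliefs $\mu_+,\mu_-$ and reports $r_0,r_+$ such that $r_0$ is optimal for $(\mu_++\mu_-)/2$ and $S(r_+,\mu_+)-S(r_0,\mu_+)=\kappa$. Every strictly proper scoring rule on two or more outcomes has this property for some $\kappa$.

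\begin{theorem}\label{thm:lower}
Suppose an $(\epsilon,\delta)$-private mechanism has budget $(B,\gamma)$, where $\gamma\le1/100$ and $\delta\le1/(50T)$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item[(a)] If the market is $\kappa$-nontrivial and $T\ge34/\epsilon$, then $B=\Omega(\kappa\ln(\epsilon T)/\epsilon)$.
\item[(b)] Let $H=d/\epsilon$ if $\delta=0$, and $H=\sqrt d/\epsilon$ otherwise. For the quadratic market on the unit ball, and for the logarithmic market with $d\ge2$, we have $B=\Omega(\min\{T,\lfloor H/300\rfloor\})$.
\end{enumerate}
\end{theorem}

Part (a) gives the unboundedness found in~\cite{cpv16} for arbitrary scoring rules and update rules, with a rate. Its proof turns a market into a threshold monitor and applies the interval-splitting argument of Cohen et al.~\cite{clnss24}. Part (b) shows that Theorem~\ref{thm:standard} is optimal up to logarithmic factors once $T\ge H$. Both proofs are in Appendix~\ref{app:lower}.

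\section{Fees, Buying Data, Online Learning}\label{sec:apps}

\textbf{Small fees.}~
A designer who wants a budget independent of $T$ can combine our mechanisms with the staging idea of~\cite{fw18}. The budget then grows only polylogarithmically as the fee shrinks.

\begin{corollary}
Suppose scores lie in $[0,1]$ and contracts lie in a $d$-dimensional affine space. With a fee $\alpha\in(0,1]$, there is an $\epsilon$-private mechanism for any number of participants whose net loss, with probability $1-\gamma$, never exceeds $O\bigl(d^3\epsilon^{-1}\ln^5\frac{4d}{\alpha\epsilon\gamma}\bigr)$.
\end{corollary}
\begin{proof}
In stage $j=0,1,\dots$, run Theorem~\ref{thm:main} afresh with horizon $2^jT_0$ and failure probability $\gamma/2^{j+1}$. Each participant belongs to one stage, so privacy is preserved. The stage budgets satisfy $B_j\le(1+2j)^5B_0\le C2^jB_0$ for an absolute constant $C$. Some $T_0$ polynomial in $4d/(\alpha\epsilon\gamma)$ satisfies $\alpha T_0\ge2CB_0$. The fees of stage $j-1$ then cover $B_j$, so the net loss is at most $B_0$.
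\end{proof}

Conversely, Theorem~\ref{thm:lower}(a) with $T=\lceil1/(\alpha\epsilon)\rceil$ shows that any $\epsilon$-private mechanism for a fixed nontrivial market needs a budget of $\Omega(\ln(1/\alpha)/\epsilon)$ as $\alpha\to0$.

\textbf{Aggregation.}~
Without a fee, there is no fixed level of disagreement at which the market stalls. Consider the quadratic market on the unit ball, and suppose each participant reports the posterior mean of the outcome given her data and the states she has seen. Her expected payment is $\E\|r^t-p^t\|_2^2$. Theorem~\ref{thm:standard} with $\gamma=1/T$ and $\delta>0$ gives
\[
 \frac1T\sum_{t\le T}\E\|r^t-p^t\|_2^2=\tilde O\Bigl(\frac{\sqrt d}{\epsilon T}\Bigr)
\]
for every joint distribution of the data and the outcome.

\textbf{Buying data.}~
Let reports be hypotheses, let $z$ be a test point, and let $S$ be a rescaled negative loss. Theorem~\ref{thm:main} covers any hypothesis class and bounded loss on a finite domain. It also covers parameterized models and infinite label spaces, the first two directions raised in~\cite{fw18}.

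For linear regression with $k$ bounded features and bounded labels, the functions $(x,y)\mapsto(w\cdot x-y)^2$ lie in an affine space of dimension $k(k+3)/2$. The parameters $w$ may range over any bounded set, including a nonconvex one such as the sparse unit vectors. For regression on a bounded interval with the unit ball of a fixed Gaussian kernel space, hypotheses are uniformly approximated to error $1/\mathrm{poly}(T)$ by polynomials of degree $O(\log T)$. That market has dimension $O(\log T)$, and hence a polylogarithmic budget.

\textbf{Online learning.}~
Inequality~\eqref{eq:telescope} is a private substitute for the telescoping sum in the analysis of gradient descent. Let $\R$ be a closed convex subset of the unit ball containing $p^0=0$. Individual $t$ holds a differentiable convex loss $f_t$, which may depend on $p^1,\dots,p^t$. She reports the projection $r^t$ of $p^t-\eta\nabla f_t(p^t)$ onto $\R$.

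\begin{corollary}\label{cor:oco}
This learner is $(\epsilon,\delta)$-private, with no bound on the gradients. With probability $1-\gamma$, its regret satisfies
\[
 \sum_tf_t(p^t)-\min_{u\in\R}\sum_tf_t(u)\le\frac{2m+1}{2\eta}+\frac\eta2\sum_t\|\nabla f_t(p^t)\|_2^2 .
\]
Suppose also that the losses are nonnegative and $\beta$-smooth on $\reals^d$, and that $\min_{u\in\R}\sum_tf_t(u)\le F$ for a known $F$. Then a suitable $\eta$ gives regret $O(\sqrt{\beta mF}+\beta m)$.
\end{corollary}
\begin{proof}
By convexity and the projection property,
\[
 2\eta\bigl(f_t(p^t)-f_t(u)\bigr)\le D(u,p^t)-D(u,r^t)+\eta^2\|\nabla f_t(p^t)\|_2^2 .
\]
Sum over $t$ and apply~\eqref{eq:telescope}. Nonnegative smooth losses satisfy $\|\nabla f_t\|_2^2\le2\beta f_t$. So for $\eta\le1/(2\beta)$, the regret is at most $(2m+1)/\eta+2\eta\beta F$. Now optimize $\eta$.
\end{proof}

In the realizable case $F=0$, with $\beta=O(1)$ and $\delta>0$, the regret is $\tilde O(\sqrt d/\epsilon)$. For this problem, Asi et al.~\cite{afkt-realizable} obtained $\tilde O(d^{3/2}/\epsilon)$ and $\tilde O((dT)^{1/3}/\epsilon^{2/3})$ against oblivious adversaries. Corollary~\ref{cor:oco} improves on both and allows adaptive ones. For the related experts problem, Li and Ye~\cite{ly26} recently proved small-loss bounds against oblivious adversaries.

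\section{Summary and Future Directions}

We showed that privacy is compatible with the exact payments and incentives of a scoring rule market. It costs a budget polynomial in the dimension and polylogarithmic in the number of participants, and both kinds of dependence are necessary.

Several questions remain. We have not determined the right power of $\log T$. For general markets under pure privacy, the right power of $d$ lies between one and three. The mechanism of Theorem~\ref{thm:main} is not known to be computationally efficient. Finally, our privacy and incentive guarantees concern a single report, and it would be valuable to treat participants who return many times.

\appendix

\section{Every Market via Adaptive Reserves}\label{app:main}

Besides the theorems of Helly and Carath\'eodory, we use two classical facts about a convex body $Y\subset\reals^j$ with centroid $\bar y$.
\begin{itemize}\setlength{\itemsep}{0pt}
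\item (Minkowski.) If $f$ is affine and nonnegative on $Y$, then $\max_Yf\le(j+1)f(\bar y)$.
\item (Gr\"unbaum~\cite{grunbaum}.) A halfspace with $\bar y$ on its boundary contains at most a $1-1/e$ fraction of the volume of $Y$.
\end{itemize}

Let $\cone^*=\{y:\ip yv\ge0\text{ for all }v\in\cone\}$. Then $v\preceq w$ if and only if $\ip yv\le\ip yw$ for all $y\in\cone^*$. Minkowski's inequality for $K$ therefore gives
\begin{equation}\label{eq:unit}
 v\preceq n|v|\,g\qquad\text{for all }v\in\cone .
\end{equation}
For $c\in\cone$, define
\[
 Y(c)=\{y\in\cone^*:\ip yc\le1,\ \ip yg\le T\}.
\]
This set has interior because $\cone$ contains no line. It is bounded because $g$ is interior to $\cone$. Let $\bar y(c)$ be its centroid.

\paragraph{Parameters.}
Set
\begin{gather*}
 M=\Bigl\lceil\frac{12\ell}{\epsilon}\Bigl(n+\ln\frac{6T}\gamma\Bigr)\Bigr\rceil,\qquad
 n_0=(n+1)M,\qquad
 \tau=\frac{12\ell^2}\epsilon\ln\frac{6\ell T}\gamma,\\
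 k=\Bigl\lceil\frac{12}\epsilon\Bigl(n\ln\bigl(nT(n_0+1)\bigr)+\ln\frac{3T}\gamma\Bigr)\Bigr\rceil,\qquad
 n_1=n_0+1+(n+1)k .
\end{gather*}
Note that $n_1+2\tau+1=O(d^2\Lambda^3/\epsilon)$.

\paragraph{Depth.}
Let $X$ be a collection of inputs and let $w\in\cone$ be nonzero. Define $\dep_X(w)$ as the least number of inputs that must be deleted from $X$ so that the sum of the rest does not dominate $w$. Thus $\dep_X(w)\ge1$ exactly when $w\preceq\Sigma(X)$. Adding an input raises the depth by zero or one. So adding, removing or replacing an input changes it by at most one.

\paragraph{The mechanism.}
Each block $I$ starts with $c_I=0$ and an empty \emph{bin}. At time $t$:
\begin{enumerate}
\item The input $v^t$ visits the blocks containing $t$, from largest to smallest. The first block with $Mv^t\not\preceq c_I$ captures it and places it in its current bin.
\item For each block $J$ ending at $t$ and each of the $\ell$ levels, release the number of times in $J$ whose input was captured at that level, plus Laplace noise of scale $6\ell/\epsilon$.
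\item For each block $I\ni t$, estimate the size of its current bin $X$. This is the number of captures at the level of $I$ since the bin was opened, so it is estimated by a sum of at most $2\ell$ releases from step 2. If the estimate is at least $n_1+\tau$, \emph{close} the bin as follows. Release a draw $w$ from
\[
 \Omega=\{w\in\cone:|w|\le n_0+1,\ \ip{\bar y(c_I)}w\ge1\}
\]
with density proportional to $\exp(\epsilon\dep_X(w)/12)$, or release $w=0$ if $\Omega$ has volume zero. Add $w$ to $c_I$ and open a new empty bin.
\item For each block $I$ ending at $t$, release $W_I$ as follows. If $c_I$ is not interior to $\cone$, let $W_I=0$. Otherwise let
\[
 W_I=\Sigma(A_I)+c_I/2+\zeta_I ,
\]
where $\zeta_I$ has density proportional to $\exp\bigl(-\frac{\epsilon M}{3\ell}\|\zeta\|_I\bigr)$ for the norm $\|\zeta\|_I=\min\{\lambda:-\lambda c_I\preceq\zeta\preceq\lambda c_I\}$.
\item Output $W^t=\sum_{I\in\mathcal D(t)}W_I$, where $\mathcal D(t)$ is the set of maximal blocks inside $\{1,\dots,t\}$.
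\end{enumerate}

\begin{claim}[Privacy]\label{claim:privacy}
The transcript of steps 2--4 is $\epsilon$-private.
\end{claim}
\begin{proof}
Fix a transcript. It determines every reserve at every time, and the times at which bins open and close. The route of an input depends only on that input and the reserves. So under neighboring profiles, all inputs but one have the same value and the same route. We bound the density ratio step by step.

In step 2, the differing input affects at most two levels and $\ell$ blocks, changing each count by at most one. This contributes a factor of at most $e^{\epsilon/3}$.

In step 3, it affects at most two bins. For each, the domain $\Omega$ is the same and the depths change by at most one. Including the normalizing constant, each bin contributes at most $e^{\epsilon/6}$.

In step 4, it affects at most $\ell$ sums $\Sigma(A_I)$. Reserves only increase, so any input that passed $I$ lies between $0$ and $c_I/M$, for the final $c_I$. The sum therefore changes by at most $1/M$ in $\|\cdot\|_I$. Each block contributes at most $e^{\epsilon/(3\ell)}$.

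The product of these factors is at most $e^\epsilon$.
\end{proof}

\begin{claim}[Reserves are covered]\label{claim:cover}
Suppose a bin $X$ with at least $n_1$ inputs is closed. Given the past, the draw satisfies $\ip{\bar y(c_I)}w\ge1$, and it satisfies $w\preceq\Sigma(X)$ except with probability $\gamma/(3T)$.
\end{claim}
\begin{proof}
The reserve $c=c_I$ was constant while the bin was open. Write $\bar y=\bar y(c)$.

Each $v\in X$ has $Mv\not\preceq c$, so some $y\in\cone^*$ has $\ip y{Mv}>\ip yc\ge0$. Scale $y$ so that $\ip y{Mv}=1$. Since $v\succeq g/T$, we have $\ip yg\le T$, and so $y\in Y(c)$. Minkowski's inequality for $Y(c)$ now gives
\begin{equation}\label{eq:progress}
 \ip{\bar y}v\ge\frac1{(n+1)M}=\frac1{n_0}\qquad\text{for all }v\in X .
\end{equation}

For each subcollection $R\subseteq X$ of at most $k$ inputs, consider the convex set
\[
 F_R=\{w\in\cone:|w|\le n_0,\ \ip{\bar y}w\ge1,\ w+g/T\preceq\Sigma(X\setminus R)\}.
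\]
Any $n+1$ of these sets intersect. Indeed, at least $n_0+1$ inputs lie outside all the corresponding subcollections. The sum of $n_0$ of them is a common point, by~\eqref{eq:progress} and because one further input dominates $g/T$. By Helly's theorem, some $w^*$ lies in every $F_R$.

Let $G=\{x\in\cone:|x|\le1/(nT)\}$. By~\eqref{eq:unit}, every $x\in G$ has $x\preceq g/T$. So $w^*+G\subseteq\Omega$, and every point of $w^*+G$ has depth greater than $k$. In particular $\Omega$ has positive volume, which gives the first assertion. Also $\Omega\subseteq nT(n_0+1)\,G$. The probability of drawing a point of depth zero is therefore at most
\[
 \bigl(nT(n_0+1)\bigr)^ne^{-\epsilon k/12}\le\gamma/(3T).\qedhere
\]
\end{proof}

\paragraph{The good event.}
Each of the following conditions fails with probability at most $\gamma/3$.
\begin{enumerate}
\item[(i)] \emph{Every estimate in step 3 has error at most $\tau$.} There are fewer than $2\ell T$ Laplace variables. Each exceeds $\tau/(2\ell)$ in absolute value with probability $\gamma/(6\ell T)$.
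\item[(ii)] \emph{Every closed bin $X$ with at least $n_1$ inputs yields $w\preceq\Sigma(X)$.} Bins are disjoint, so there are at most $T$ such bins, and Claim~\ref{claim:cover} applies to each.
\item[(iii)] \emph{Every $\zeta_I$ has $\|\zeta_I\|_I\le1/2$.} Given the past, $\frac{\epsilon M}{3\ell}\|\zeta_I\|_I$ has the Gamma distribution with shape $n$ and scale one. This exceeds $x$ with probability at most $2^ne^{-x/2}$. So each of the fewer than $2T$ blocks fails with probability at most $2^ne^{-\epsilon M/(12\ell)}\le\gamma/(6T)$.
\end{enumerate}
From now on assume all three. By (i), every closed bin has at least $n_1$ inputs, and no bin ever has more than $n_1+2\tau+1$. By (ii), $c_I$ is always dominated by the sum of the inputs that $I$ has captured.

\begin{claim}[Few captures]\label{claim:few}
Each block closes at most $3n\ln(nT^2)$ bins, and hence captures $O(d^3\Lambda^4/\epsilon)$ inputs.
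\end{claim}
\begin{proof}
When $w$ is added to $c$, we have $\ip{\bar y(c)}w\ge1$. Hence
\[
 Y(c+w)\subseteq Y(c)\cap\{y:\ip yw\le\ip{\bar y(c)}w\}.
\]
By Gr\"unbaum's theorem, each closing multiplies the volume of $Y(c)$ by at most $1-1/e\le e^{-1/3}$. On the other hand $|c|\le T$, so $c\preceq nTg$ by~\eqref{eq:unit}. Thus $Y(c)$ always contains $Y(0)/(nT^2)$, whose volume is $(nT^2)^{-n}$ times that of $Y(0)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:release}]
Privacy is Claim~\ref{claim:privacy}. We next check~\eqref{eq:sandwich}. Inputs are interior to $\cone$. So if $c_I$ is not interior, then no input passed $I$, and $W_I=0$ satisfies~\eqref{eq:sandwich}. Otherwise (iii) gives $0\preceq c_I/2+\zeta_I\preceq c_I\preceq\Sigma(P_I\setminus A_I)$, which again yields~\eqref{eq:sandwich}.

It follows that $W_I\succeq0$ for every block. If $I$ has children $I',I''$, then
\[
 W_{I'}+W_{I''}\preceq\Sigma(P_{I'})+\Sigma(P_{I''})=\Sigma(A_I)\preceq W_I .
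\]
One obtains $\mathcal D(t)$ from $\mathcal D(t-1)$ by adding $\{t\}$ and repeatedly merging siblings. Hence $W^{t-1}\preceq W^t$. The upper bound in~\eqref{eq:sandwich} gives $W^t\preceq\sum_{s\le t}v^s$.

By the lower bound in~\eqref{eq:sandwich}, $t-|W^t|$ is at most the number of inputs captured by blocks in $\mathcal D(t)$ or by their ancestors. Every strict ancestor contains $t+1$, so at most $2\ell$ blocks are involved. Claim~\ref{claim:few} gives $\Delta=O(d^3\Lambda^5/\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each report $r$, choose a function $x(r)$ in the given affine space within $1/T$ of its contract. These functions form a bounded finite-dimensional set. So there is a finite $\R_0\subseteq\R$ such that every report $r$ has some $\hat r\in\R_0$ with $\|S(r,\cdot)-x(\hat r)\|_\infty\le2/T$.

Let $K$ be the convex hull of $x(\R_0)$, viewed as a body in its affine hull. If $K$ is a point, a constant state has loss at most $3$ in absolute value and we are done. Otherwise, decreasing $d$ if necessary, identify the affine hull with $\reals^d$. Write $v(r)=(1,x(r))$, and run Lemma~\ref{lem:release} on the inputs
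\[
 v^t=(1-1/T)\,v(\hat r^t)+g/T .
\]

Maintain a \emph{stock} $Q$, initially zero. At time $t$, if some $r\in\R_0$ has $v(r)\preceq Q$, publish the first such $r$ and subtract $v(r)$ from $Q$. Otherwise publish a fixed element of $\R_0$, leave $Q$ unchanged, and call the round \emph{idle}. After the report arrives, add $W^t-W^{t-1}$ to $Q$. The states are functions of the transcript, so the market is $\epsilon$-private.

On the event of Lemma~\ref{lem:release}, $Q$ always lies in $\cone$. By Carath\'eodory's theorem, it is a nonnegative combination of at most $n$ vectors $v(r)$ with $r\in\R_0$, and the coefficients sum to $|Q|$. If $|Q|\ge n$, then some coefficient is at least one and the round is not idle.

Let $N_t$ be the number of idle rounds up to time $t$. At the start of round $t$,
\[
 |Q|=|W^{t-1}|-(t-1-N_{t-1})\ge N_{t-1}-\Delta .
\]
So a round can be idle only if $N_{t-1}<\Delta+n$. Hence $N_t\le\Delta+n+1$ for all $t$.

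At the end of round $t$,
\[
 \sum_{s\le t}v^s-\sum_{s\le t\text{ not idle}}v(p^s)=\Bigl(\sum_{s\le t}v^s-W^t\Bigr)+Q .
\]
This vector lies in $\cone$ and has mass $N_t$, so it equals $N_t(1,x)$ for some $x\in K$. Subtracting the idle states and undoing the shift toward $g$ gives
\[
 \sum_{s\le t}\bigl[x(\hat r^s)-x(p^s)\bigr]\in(N_t+1)(K-K).
\]
Functions in $K-K$ have supremum norm at most $1+2/T\le2$. Passing back to the true contracts costs at most $3/T$ per round. Therefore $|L_t(z)|\le2(\Delta+n+2)+3$ for all $t$ and $z$.
\end{proof}

\section{Unavoidable Budget}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
We use fixed sequences of the reports $r_0$ and $r_+$. Define the public quantity
\[
 X_t=\sum_{s\le t}\bigl[S(p^s,\mu_+)-S(r_0,\mu_+)\bigr],
\]
and say that the \emph{alarm} rings at the first $t$ with $X_t>B$. By the optimality of $r_0$, each summand is at most $S(r_0,\mu_-)-S(p^s,\mu_-)$. So if everyone reports $r_0$, then $X_t\le\E_{z\sim\mu_-}L_t(z)$, and the alarm rings with probability at most $\gamma$.

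If instead $k$ of the first $t$ reports are $r_+$, then $\E_{z\sim\mu_+}L_t(z)=k\kappa-X_t$. So if, with positive probability, the budget holds and the alarm has not rung by time $t$, then $B\ge k\kappa/2$. We construct such a sequence with $k$ large.

Let $b=\lceil1/\epsilon\rceil$ and $j^*=\lfloor\log_{17}(T/b)\rfloor\ge1$. By group privacy, changing $b$ reports raises a probability $\pi$ to at most $e^2(\pi+b\delta)$. We define sequences $\sigma_j$ and nested windows $I_j$ of length $17^{j^*-j}b$. Write $\pi_j$ for the probability under $\sigma_j$ that the alarm rings in $I_j$.

Let $\sigma_0$ be all $r_0$, and let $I_0$ start at time $1$. For $j<j^*$, obtain $\sigma_{j+1}$ from $\sigma_j$ by changing the first $b$ reports of $I_j$ to $r_+$. Split $I_j$ into $17$ equal parts. Among the last $16$, let $I_{j+1}$ be the part in which the alarm is least likely to ring under $\sigma_{j+1}$. Then
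\[
 \pi_{j+1}\le\tfrac{e^2}{16}(\pi_j+b\delta)\le\tfrac12(\pi_j+b\delta),
 \qquad\text{so}\qquad
 \pi_j\le2^{-j}\gamma+b\delta .
\]

The final sequence $\sigma_{j^*}$ agrees with $\sigma_{j+1}$ before $I_{j+1}$. So under $\sigma_{j^*}$, the alarm rings in $I_j$ and before $I_{j+1}$ with probability at most $e^2(\pi_j+b\delta)$. Summing over $j$, it rings before $I_{j^*}$ with probability at most $e^2(2\gamma+2j^*b\delta)<1/2$, since $j^*b\le T$. By then $j^*b$ reports equal $r_+$. Hence $B\ge\kappa j^*b/2$.
\end{proof}

Part (b) uses the known packing~\cite{ht10} and fingerprinting~\cite{dssuv15} bounds for mean estimation. We include a proof in the form that we need.

\begin{lemma}\label{lem:mean}
Let $\theta$ be uniform on $[-1,1]^k$. Given $\theta$, let $\xi^1,\dots,\xi^N\in\{\pm1\}^k$ have independent entries, with $\E[\xi^t\mid\theta]=\theta$. Let $y\in[-1,1]^k$ be $(\epsilon,\delta)$-private in these samples. Suppose either that $\delta=0$ and $N\le k/(96\epsilon)$, or that $N\delta\le1/50$ and $N\le\sqrt k/(96\epsilon)$. Then $\E\|\theta-y\|_2^2\ge k/6$.
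\end{lemma}
\begin{proof}
Since $\E\|\theta\|_2^2=k/3$, it suffices to show that $\E\ip\theta y\le k/12$.

In the first case, the law of $y$ on any sample is at most $e^{\epsilon N}$ times its law on a fixed sample. Also $\E e^{\lambda\theta_i}\le e^{\lambda^2/6}$. Hence $\E e^{\ip\theta y/4}\le e^{\epsilon N+k/96}$. Jensen's inequality gives $\E\ip\theta y\le4\epsilon N+k/24\le k/12$.

In the second case, differentiating the likelihood gives
\[
 \E\Bigl[y_i\sum_t(\xi^t_i-\theta_i)\Bigm|\theta\Bigr]=(1-\theta_i^2)\,\frac{\partial}{\partial\theta_i}\E[y_i\mid\theta].
\]
Integrating by parts, $2\E\ip\theta y=\sum_t\E V_t$, where $V_t=\ip y{\xi^t-\theta}\in[-2k,2k]$. Define $V_t'$ in the same way, but compute $y$ with $\xi^t$ replaced by a fresh sample. Then $\E V_t'=0$ and $\E|V_t'|\le\sqrt k$. Applying privacy to the positive and negative parts separately gives $\E V_t\le\sinh(\epsilon)\sqrt k+4k\delta$. So $\E\ip\theta y\le N(0.6\,\epsilon\sqrt k+2k\delta)\le k/12$.
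\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $N=\min\{T,\lfloor H/300\rfloor\}$, and give participant $t\le N$ the sample $\xi^t$ of Lemma~\ref{lem:mean}. Her strategy will depend only on $\xi^t$ and $p^t$. So each $p^t$ is private in the samples, and is independent of $\xi^t$ given $\theta$. We drop the index $t$.

\emph{Quadratic market.} Take $k=d$, $u=\theta/\sqrt d$, $x=\xi/\sqrt d$ and $a=1/24$. The participant reports $r=p+a(x-p)$. Her payment on outcome $u$ is
\[
 2a\ip{u-p}{x-p}-a^2\|x-p\|_2^2\le1/3 .
\]
Applying Lemma~\ref{lem:mean} to $\sqrt d\,p$ clipped to $[-1,1]^d$ gives $\E\|u-p\|_2^2\ge1/6$. Her expected payment is thus at least $a/3-4a^2=1/144$. Hence $N/144\le B+\gamma N/3$, and $B=\Omega(N)$.

\emph{Logarithmic market.} Take $k=\lfloor d/2\rfloor\ge d/3$, and label $2k$ of the outcomes by pairs $(i,\pm)$. Define the belief $u_{i,\pm}=(1\pm\theta_i)/(2k)$. Let $y_{i,\pm}$ be $2kp_{i,\pm}-1$ clipped to $[-1,1]$, and let $x_{i,\pm}=\pm\xi_i-y_{i,\pm}$. On any remaining outcome, set $u$ and $x$ to zero.

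With $a=1/192$, the participant reports $r_z=p_z\bigl(1+a(x_z-\ip px)\bigr)$. Her payment is at most $4a=1/48$. Since $\ln(1+w)\ge w-w^2$ for $|w|\le1/2$, her average payment over $z\sim u$ is at least $a\ip{u-p}x-16a^2$. By the definition of clipping,
\[
 \E[\ip{u-p}x\mid\theta,p]\ge\frac1{2k}\sum_{i,\pm}(\pm\theta_i-y_{i,\pm})^2 .
\]
By Lemma~\ref{lem:mean}, applied once for each sign, the right side has expectation at least $1/6$. Her expected payment is thus at least $a/6-16a^2=1/2304$. Hence $N/2304\le B+\gamma N/48$, and again $B=\Omega(N)$.
\end{proof}

\end{document}
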